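\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Des}{\operatorname{Des}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Quasiparabolic subgroups of Coxeter groups\\ with transcendental Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Vazirani introduced quasiparabolic subgroups of a Coxeter group as a generalisation of standard parabolic subgroups. Their coset spaces still carry a Bruhat order and a Hecke algebra module. We show that, unlike in the parabolic case, the Poincar\'e series of the coset space need not be rational. Every irreducible Coxeter group of rank at least three with a label $\infty$ has continuum many quasiparabolic subgroups whose Poincar\'e series are pairwise distinct and not even $D$-finite. All these subgroups admit bar operators and Kazhdan--Lusztig bases, also for unequal parameters.
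\end{abstract}

\noindent\textbf{Keywords:} Coxeter groups, quasiparabolic sets, Poincar\'e series, Hecke algebras.\\
\textbf{MSC 2020:} Primary 20F55, Secondary 20C08, 05A15.

\section{Introduction}

Let $W$ be a Coxeter group of finite rank and $H$ a standard parabolic subgroup. The set $W/H$ has a Bruhat order, and its permutation module deforms to a module for the Iwahori--Hecke algebra. Rains and Vazirani \cite{RV} found two axioms on a subgroup $H$ which suffice for both constructions, and called the subgroups satisfying them \emph{quasiparabolic}. The basic non-parabolic example is the centraliser of the involution $(12)(34)\cdots(2n-1,2n)$ in the symmetric group. Marberg \cite{Ma} developed a Kazhdan--Lusztig theory in this setting, assuming that the Hecke module has a bar operator. The existence of such an operator is a conjecture of Rains and Vazirani; see \cite[\S 2.5]{Zh} for a recent account of the finite classical types.

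The Poincar\'e series $P_H(q)$ counts the cosets of $H$ by the length of their shortest elements. If $H$ is standard parabolic, it is a rational function, by a classical formula for growth series \cite{St}. If $W$ is finite and $H$ is quasiparabolic, it divides the growth polynomial $W(q)$ of $W$; see \cite[\S 8]{RV}. If $W$ is affine, it is rational by a theorem of Evetts \cite{Ev} on virtually abelian groups. As far as we know, it has remained open whether $P_H(q)$ is rational for every quasiparabolic subgroup. We shall see that it is not, already for $W=\mathrm{PGL}_2(\ZZ)$.

Section~\ref{sec:qp} contains the definitions, and Section~\ref{sec:bal} a sufficient condition for a subgroup to be quasiparabolic. In Section~\ref{sec:per} we take two generators $s,t$ whose product has infinite order. We then close up the orbits of $\langle s,t\rangle$ into polygons, whose sizes vary with the distance $n$ from the base point according to a function $\kappa(n)$. Our main result, Theorem~\ref{thm:main}, says that the resulting quasiparabolic subgroup has Poincar\'e series
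\[ W(q)\Bigl(1-\sum_{n\ge0}c_n\,q^{\,n+\kappa(n)}\Bigr),\qquad c_n\ge1, \]
and that this series is rational only if $\kappa$ is bounded. In particular, we can determine the right-angled Coxeter groups for which rationality always holds (Corollary~\ref{cor:class}). In Section~\ref{sec:bar} we construct bar operators for our subgroups. The conjecture of Rains and Vazirani is not settled here in general. We end with two questions which our construction does not answer.

\medskip\noindent\textbf{Notation.}
Throughout, $(W,S)$ is a Coxeter system with $S$ finite, length function $\ell$ and set of reflections $R$. The order of $ab$, for $a,b\in S$, is $m_{ab}$. For $J\subseteq S$ we put $W_J=\langle J\rangle$ and $W_J(q)=\sum_{w\in W_J}q^{\ell(w)}$; we abbreviate $W_{\{a,b\}}$ to $W_{a,b}$. Finite subsets of a set are added by symmetric difference. For $w\in W$ let
\[ N(w)=\{r\in R\mid \ell(wr)<\ell(w)\}. \]
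This is the reflection cocycle of Tits and Dyer (see \cite[\S\S 1.3--1.4]{BB}). It satisfies
\begin{equation}\label{eq:N}
N(a)=\{a\}\quad(a\in S),\qquad N(ww')=w'^{-1}N(w)w'+N(w').
\end{equation}

\section{Quasiparabolic subgroups and growth series}\label{sec:qp}

Let $H$ be a subgroup of $W$. We write $X=W/H$ and denote the trivial coset by $x_0$. The \emph{height} and the \emph{descent set} of $x\in X$ are
\[ \hgt(x)=\min\{\ell(w)\mid x=wx_0\},\qquad \Des(x)=\{a\in S\mid \hgt(ax)<\hgt(x)\}. \]
Thus $|\hgt(ax)-\hgt(x)|\le1$ for $a\in S$, and $x_0$ is the only point without descents. The \emph{Poincar\'e series} of $W/H$ is
\[ P_H(q)=\sum_{x\in X}q^{\hgt(x)}. \]

\begin{defn}[Rains--Vazirani {\cite[\S 2]{RV}}]
The subgroup $H$ is \textbf{\emph{quasiparabolic}} if the following hold for all $x\in X$, $r\in R$ and $a\in S$.
\begin{itemize}
\item[(Q1)] If $\hgt(rx)=\hgt(x)$, then $rx=x$.
\item[(Q2)] If $\hgt(rx)>\hgt(x)$ and $\hgt(arx)<\hgt(ax)$, then $rx=ax$.
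\end{itemize}
\end{defn}

When $W_J$ is finite, we denote its longest element by $w_J$.

\begin{prop}[Steinberg {\cite[\S 1]{St}}]\label{prop:st}
We have
\[ \frac1{W(q)}=\sum_{J\subseteq S,\ |W_J|<\infty}(-1)^{|J|}\frac{q^{\ell(w_J)}}{W_J(q)}. \]
In particular, $W(q)$ is a rational function.
\end{prop}

\begin{exmp}
A standard parabolic subgroup $W_J$ is quasiparabolic, with $P_{W_J}(q)=W(q)/W_J(q)$. Another source of examples is the following. Let $W'$ be a Coxeter group obtained from $W$ by replacing some labels by divisors $\ge2$, where every integer divides $\infty$. Then the kernel of $W\to W'$ is quasiparabolic, with Poincar\'e series $W'(q)$. In both cases the series is rational.
\end{exmp}

A power series is \emph{$D$-finite} if it satisfies a non-zero homogeneous linear differential equation with polynomial coefficients. We shall use the following facts from Stanley \cite[\S\S 1--2]{Sta}. The $D$-finite series form an algebra which contains all algebraic series. Moreover, $\sum g_jq^j$ is $D$-finite if and only if there are polynomials $f_0,\dots,f_d$, with $f_d\ne0$, such that
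\begin{equation}\label{eq:rec}
f_d(j)g_{j+d}+\dots+f_0(j)g_j=0\qquad\text{for all }j\ge0.
\end{equation}

\section{Balanced subgroups}\label{sec:bal}

We keep the notation $X=W/H$. For $w\in W$, define a finite subset of $X$ by
\[ \gamma(w)=\sum_{r\in N(w)}\{rx_0\}. \]
By \eqref{eq:N}, we have
\begin{equation}\label{eq:gamma}
\gamma(wh)=h^{-1}\gamma(w)+\gamma(h)\qquad(w\in W,\ h\in H).
\end{equation}

\begin{defn}
We call $H$ \textbf{\emph{balanced}} if every $h\in H$ has even length and satisfies $\gamma(h)=\varnothing$. By \eqref{eq:gamma}, it suffices to check this on a generating set of $H$.
\end{defn}

Assume that $H$ is balanced. By \eqref{eq:gamma}, the set
\[ D(wx_0):=w\gamma(w) \]
depends only on the point $x=wx_0$. It is contained in $Rx=\{rx\mid r\in R\}$, and $D(x_0)=\varnothing$. Since $N(aw)=\{w^{-1}aw\}+N(w)$, we have
\begin{equation}\label{eq:D}
D(ax)=aD(x)+\{x\}\qquad(a\in S,\ x\in X).
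\end{equation}
By induction, for any $a_1,\dots,a_n\in S$,
\begin{equation}\label{eq:Dword}
D(a_n\cdots a_1x)=a_n\cdots a_1D(x)+\sum_{j=1}^n\{a_n\cdots\widehat{a_j}\cdots a_1x\},
\end{equation}
where the hat marks an omitted letter.

\begin{prop}\label{prop:bal}
Let $H$ be balanced. Then
\[ D(x)=\{y\in Rx\mid \hgt(y)<\hgt(x)\}\qquad\text{for all }x\in X, \]
and $H$ is quasiparabolic.
\end{prop}

\begin{proof}
Write $x=a_n\cdots a_1x_0$ with $n=\hgt(x)$. Applying \eqref{eq:Dword} at $x_0$, we see that all elements of $D(x)$ have height less than $n$.

For $x,y\in X$, let $\varepsilon(x,y)\in\ZZ/2\ZZ$ be the number of true statements among ``$y\in D(x)$'' and ``$x\in D(y)$''. By \eqref{eq:D}, passing from $(x,y)$ to $(ax,ay)$ changes both truth values if $y=ax$, and neither otherwise. So $\varepsilon$ is $W$-invariant. Also $\varepsilon(x,ax)=1$, again by \eqref{eq:D}. Every reflection is conjugate to an element of $S$, so $\varepsilon(x,y)=1$ for all $y\in Rx$. Now let $y\in Rx$ with $\hgt(y)<\hgt(x)$. Then $x\notin D(y)$ by the first paragraph, and hence $y\in D(x)$. This proves the first assertion.

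As $H$ consists of elements of even length, $\hgt(rx)$ and $\hgt(x)$ have different parities. So (Q1) holds. The hypotheses of (Q2) say that $rx\notin D(x)$ and $arx\in D(ax)$. By \eqref{eq:D}, this forces $arx=x$, as required.
\end{proof}

Let $H$ be balanced, let $a\ne b$ be in $S$, and let $F\subseteq X$ be a $W_{a,b}$-orbit. No reflection fixes a point of $X$, so all points of $F$ have the same stabiliser in $W_{a,b}$, a subgroup of $\langle ab\rangle$. The \emph{period} of $F$ is the least $k\ge1$ such that $(ab)^k$ fixes $F$ pointwise, or $\infty$ if there is none. Thus $|F|=2k$. The \emph{level} of $F$ is the least height of one of its points.

\begin{lem}\label{lem:orbit}
In this situation, let $z\in F$ have minimal height. Then
\[ \hgt(wz)=\hgt(z)+\ell(w)\qquad\text{for all }w\in W_{a,b}\text{ with }\ell(w)\le k. \]
Consequently, if $k=\infty$, no point of $F$ has both $a$ and $b$ as descents. If $k<\infty$, exactly one point does; it is the unique highest point of $F$ and has height $\hgt(z)+k$.
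\end{lem}

\begin{proof}
Let $w=a_n\cdots a_1$ be reduced, with $1\le n\le k$. Put $w'=a_{n-1}\cdots a_1$ and $r_j=a_1\cdots a_j\cdots a_1$. Then $wz=w'r_nz$, and \eqref{eq:Dword} gives
\[ D(w'z)=w'\Bigl(D(z)+\sum_{j<n}\{r_jz\}\Bigr). \]
We have $r_nz\notin D(z)$ by the choice of $z$. For $j<n$, we have $r_nz\ne r_jz$, because $r_jr_n=(ab)^{\pm(n-j)}$ and $0<n-j<k$. Hence $wz\notin D(w'z)$, and so $\hgt(wz)=\hgt(w'z)+1$. The formula follows by induction. The remaining assertions follow because every point of $F$ is of the form $wz$ with $\ell(w)\le k$.
\end{proof}

The next lemma is a special case of \cite[Cor.~2.10]{RV}. We include the short proof, which is the usual lifting argument for the Bruhat order.

\begin{lem}\label{lem:max}
Let $H$ be balanced. If $\Des(y)=S$ for some $y\in X$, then $X$ is finite.
\end{lem}

\begin{proof}
Write $x\preceq x'$ if there is a chain $x=y_0,y_1,\dots,y_n=x'$, where $n\ge0$, with $y_i\in D(y_{i+1})$ for all $i<n$. We have $x_0\preceq y$. Suppose that $x\preceq y$, choose such a chain, and let $a\in S$. By \eqref{eq:D}, we have $ay_i\in D(ay_{i+1})$ unless $ay_i=y_{i+1}$. If this exception never occurs, then $ax\preceq ay\preceq y$. If it first occurs at $i$, then $ax\preceq ay_i=y_{i+1}\preceq y$. Thus $x\preceq y$ for all $x\in X$. So the height is bounded on $X$, and $X$ is finite.
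\end{proof}

\section{Dihedral orbits with prescribed periods}\label{sec:per}

\begin{quote}
\textbf{Hypothesis.} \emph{From now on, except in Corollary~\ref{cor:class} and the final problems, we fix distinct $s,t,u\in S$ such that $m_{st}=\infty$ and $u$ fails to commute with at least one of $s,t$. We put $I=\{s,t,u\}$ and $\rho=st$.}
\end{quote}

Such a triple exists precisely when some irreducible component of $W$ has rank at least three and a label $\infty$.

\begin{defn}
A \textbf{\emph{period function}} is a map $\kappa\colon\ZZ_{\ge0}\to\ZZ_{>0}$ such that $\kappa(0)$ is even, $\kappa(0)\ge6$, and $\kappa(n)$ divides $\kappa(n+1)$ for all $n$. We attach to it the subgroup
\[ H_\kappa=\bigl\langle\, w^{-1}\rho^{\kappa(\ell(w))}w \bigm| w\in W_I\,\bigr\rangle\subseteq W_I. \]
\end{defn}

Fix $\kappa$, and put $X=W/H_\kappa$ and $Y=W_Ix_0\subseteq X$. Since $H_\kappa\subseteq W_I$, heights in $Y$ are the same whether computed in $W_I$ or in $W$. The divisibility condition on $\kappa$ gives
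\begin{equation}\label{eq:fix}
\rho^{\kappa(n)}y=y\qquad\text{for all }y\in Y\text{ with }\hgt(y)\le n.
\end{equation}

\begin{prop}\label{prop:qp}
The subgroup $H_\kappa$ is balanced, and hence quasiparabolic, both in $W$ and in $W_I$.
\end{prop}

\begin{proof}
Let $w\in W_I$, $k=\kappa(\ell(w))$ and $h=w^{-1}\rho^kw$. Then $h$ has even length. From \eqref{eq:N} and $N(w^{-1})=wN(w)w^{-1}$ we get
\[ N(h)=h^{-1}N(w)h+w^{-1}N(\rho^k)w+N(w). \]
Let $r\in N(w)$. Then $wrx_0$ lies in $Y$ and has height less than $\ell(w)$, so it is fixed by $\rho^k$. This means that $h$ fixes $rx_0$, whence $h^{-1}rhx_0=rx_0$. Therefore the contributions of the first and third terms to $\gamma(h)$ cancel.

Next, $N(\rho^k)=\{t\rho^j\mid 0\le j<2k\}$. By \eqref{eq:fix}, we have $t\rho^{j+k}wx_0=t\rho^jwx_0$. So the contributions of the second term cancel in pairs, and $\gamma(h)=\varnothing$. This computation is the same in $W$ and in $W_I$. It remains to apply Proposition~\ref{prop:bal}.
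\end{proof}

We must now check that the relations \eqref{eq:fix} do not force any shorter ones. Let $W'$ be the Coxeter group obtained from $W$ by changing $m_{st}$ to $\kappa(0)$. The natural map $W\to W'$ is trivial on $H_\kappa$, so it induces a $W$-equivariant map
\[ \pi\colon X\to W',\qquad\text{with}\quad \ell(\pi(x))\le\hgt(x)\quad\text{and}\quad\pi(Y)=W'_I. \]

\begin{lem}\label{lem:pi}
The following hold.
\begin{itemize}
\item[\rm(a)] If $\{a,b\}\ne\{s,t\}$, then $W_{a,b}$ acts freely on $X$.
\item[\rm(b)] No $y\in Y$ satisfies $I\subseteq\Des(y)$.
\item[\rm(c)] For every $n\ge0$, there is a $W_{s,t}$-orbit of level $n$ in $Y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The group $W_{a,b}$ embeds in $W'$, and so acts freely on $W'$.

(b) The group $W'_I$ is irreducible of rank three and has a label $\ge6$. Hence it is infinite, and so is $Y$. Now apply Lemma~\ref{lem:max} to $W_I$.

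(c) There are infinitely many minimal representatives of cosets in $W'_{s,t}\backslash W'_I$. An initial segment of a reduced word for such a representative is again one. So there is a minimal representative $w'$ of length $n$. Lift a reduced word for $w'$ to $w\in W_I$. Then $\hgt(wx_0)\le n$. On the other hand, $\pi$ maps the orbit $W_{s,t}wx_0$ into $W'_{s,t}w'$, so all points of this orbit have height at least $n$.
\end{proof}

The following proof uses a winding number argument of the kind familiar from aspherical presentations.

\begin{thm}\label{thm:period}
Every $W_{s,t}$-orbit of level $n$ in $Y$ has period exactly $\kappa(n)$.
\end{thm}

\begin{proof}
Consider the graph with vertex set $Y$ and an edge labelled $a$ between $y$ and $ay$, for each $a\in I$. Let $C$ be its group of integral $1$-chains. By a \emph{polygon of type} $\{a,b\}\subseteq I$ we mean a finite $W_{a,b}$-orbit in $Y$. The edges labelled $a$ and $b$ make a polygon $F$ into a circuit; choosing a direction, we obtain a cycle $z_F\in C$.

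\medskip\noindent\textbf{\emph{Step 1.}} \emph{The cycles $z_F$ are linearly independent.}
By Lemma~\ref{lem:orbit}, the highest point of a polygon of type $\{a,b\}$ has $a$ and $b$ as descents. By Lemma~\ref{lem:pi}(b), it has no further descent in $I$. So a polygon is determined by its highest point. In a non-trivial linear combination of the $z_F$, choose an $F$ with non-zero coefficient whose highest point $y$ is as high as possible. Then no other polygon occurring in the combination contains $y$. Hence the edges of $F$ at $y$ do not cancel.

\medskip\noindent\textbf{\emph{Step 2.}} \emph{A homomorphism on $H_\kappa$.}
Let $B\subseteq C$ be spanned by the $z_F$ with $F$ not of type $\{s,t\}$. A word in $I$ representing $h\in H_\kappa$, read from right to left, defines a closed walk at $x_0$, and so an element of $C$. Inserting or deleting $aa$ leaves this element unchanged. Inserting or deleting $(ab)^{m_{ab}}$, where $m_{ab}<\infty$, changes it by an element of $B$. We thus obtain a group homomorphism
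\[ \omega\colon H_\kappa\to C/B. \]
By \eqref{eq:fix}, every $W_{s,t}$-orbit in $Y$ is a polygon. By Step~1, the cycles of these polygons remain independent in $C/B$. If $F$ is such an orbit, of period $k$, and $wx_0\in F$, then
\begin{equation}\label{eq:wind}
\omega(w^{-1}\rho^{jk}w)=\pm j\,z_F\qquad(w\in W_I,\ j\ge1).
\end{equation}
Indeed, the walk goes to $wx_0$, runs $j$ times around $F$, and returns the way it came.

\medskip\noindent\textbf{\emph{Step 3.}} \emph{Conclusion.}
Fix a $W_{s,t}$-orbit $F\subseteq Y$ of level $n$ and period $k$. By \eqref{eq:fix}, $k$ divides $\kappa(n)$. By \eqref{eq:wind}, the image of $\omega$ lies in the span of the cycles of type $\{s,t\}$. The coefficient of $z_F$ in the image of the generator $w^{-1}\rho^{\kappa(\ell(w))}w$ is zero unless $wx_0\in F$. In that case $\ell(w)\ge n$, and the coefficient is $\pm\kappa(\ell(w))/k$. Hence the coefficient of $z_F$ in $\omega(h)$ is divisible by $\kappa(n)/k$ for all $h\in H_\kappa$. But if $wx_0\in F$, then $w^{-1}\rho^kw$ belongs to $H_\kappa$ and has coefficient $\pm1$. So $k=\kappa(n)$.
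\end{proof}

\section{The Poincar\'e series}\label{sec:main}

Let $c_n$ be the number of $W_{s,t}$-orbits of level $n$ in $Y$. We have $1\le c_n\le3^n$, the lower bound being Lemma~\ref{lem:pi}(c). Put
\[ G(q)=\sum_{n\ge0}c_nq^{\,n+\kappa(n)}. \]

\begin{thm}\label{thm:main}
Let $\kappa$ be a period function, and write $P_\kappa(q)$ for the Poincar\'e series of $W/H_\kappa$.
\begin{itemize}
\item[\rm(a)] We have $P_\kappa(q)=W(q)\bigl(1-G(q)\bigr)$.
\item[\rm(b)] The series $P_\kappa(q)$ determines $\kappa$.
\item[\rm(c)] If $\kappa$ is bounded, then $P_\kappa(q)$ is rational. If $\kappa$ is unbounded, then $P_\kappa(q)$ is not $D$-finite; in particular, it is transcendental over $\mathbb{C}(q)$.
\item[\rm(d)] If $\kappa(n)/n\to\infty$, then $P_\kappa(q)$ extends meromorphically to the open unit disc, and the unit circle is a natural boundary.
\end{itemize}
\end{thm}

\begin{proof}
(a) For $J\subseteq I$, let $E_J$ be the sum of $q^{\hgt(y)}$ over all $y\in Y$ with $J\subseteq\Des(y)$, and put $E=E_\varnothing$. The only point of $Y$ with no descent in $I$ is $x_0$, so
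\[ \sum_{J\subseteq I}(-1)^{|J|}E_J=1. \]
Suppose that $W_J$ is finite. Then $|J|\le2$ and $W_J$ acts freely on $Y$, by Lemma~\ref{lem:pi}(a). We get
\[ E_J=\frac{q^{\ell(w_J)}}{W_J(q)}\,E; \]
this is clear if $|J|\le1$ and follows from Lemma~\ref{lem:orbit} if $|J|=2$. By Lemma~\ref{lem:orbit} and Theorem~\ref{thm:period}, we have $E_{\{s,t\}}=G$. For all other $J$ with $W_J$ infinite, we have $E_J=0$ by Lemmas~\ref{lem:orbit} and~\ref{lem:pi}. Proposition~\ref{prop:st}, applied to $W_I$, now yields $E/W_I(q)+G=1$, that is,
\begin{equation}\label{eq:E}
E=W_I(q)(1-G).
\end{equation}
Finally, $X$ is the disjoint union of the sets $dY$, where $d$ runs over the minimal representatives of $W/W_I$, and $\hgt(dy)=\ell(d)+\hgt(y)$ for $y\in Y$. So $P_\kappa(q)=E\,W(q)/W_I(q)$, and (a) follows.

(b) By (a), the series $P_\kappa(q)$ determines $G$. The exponents occurring in $G$, listed in increasing order, are the numbers $n+\kappa(n)$ for $n\ge0$.

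(c) Put $Q=\sum_nc_nq^n$. By Lemma~\ref{lem:orbit}, a $W_{s,t}$-orbit of level $n$ and period $k$ contributes $q^n(1+q)(1-q^k)/(1-q)$ to $E$. Together with \eqref{eq:E}, this gives
\begin{equation}\label{eq:Q}
W_I(q)(1-G)=\frac{1+q}{1-q}\,(Q-G).
\end{equation}
If $\kappa$ is bounded, then it is eventually equal to a constant $k$, and $G-q^kQ$ is a polynomial. So \eqref{eq:Q} is a linear equation for $Q$ over $\mathbb{Q}(q)$. The coefficient of $Q$ in it is
\[ \frac{(1+q)(1-q^k)}{1-q}+q^kW_I(q), \]
which has constant term $1$. Hence $Q$, $G$ and $P_\kappa(q)$ are rational.

Now let $\kappa$ be unbounded. There are infinitely many $n$ with $\kappa(n+1)\ge2\kappa(n)$. For each of them, the coefficient of $q^{n+\kappa(n)}$ in $G$ is followed by at least $\kappa(n)$ zeros. Suppose that the coefficients of $G$ satisfy a recurrence \eqref{eq:rec}. Then we can find $d$ consecutive zero coefficients beyond all integer roots of $f_d$, and the recurrence forces all later coefficients to vanish. This contradicts $c_n\ge1$. So $G$ is not $D$-finite. As $W(q)$ is a non-zero rational function, $P_\kappa(q)$ is not $D$-finite either.

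(d) The bounds on $c_n$ show that $G$ has radius of convergence $1$. Its $n$th exponent, divided by $n$, tends to infinity. By Fabry's gap theorem, such a series has its circle of convergence as a natural boundary. We conclude by (a).
\end{proof}

\begin{exmp}[The extended modular group]
Let $S=I$ with $m_{su}=3$ and $m_{tu}=2$, so that $W\cong\mathrm{PGL}_2(\ZZ)$. Take $\kappa(n)=2^{n+3}$. Then $G$ is divisible by $q^8$. So \eqref{eq:Q} determines $c_0,\dots,c_7$, which are $1,1,1,1,1,2,2,3$. We obtain
\[ P_\kappa(q)=\frac{(1+q)^2(1+q+q^2)}{1-q^2-q^3}
\bigl(1-q^{8}-q^{17}-q^{34}-q^{67}-q^{132}-2q^{261}-\cdots\bigr). \]
This function cannot be continued across any point of the unit circle.
\end{exmp}

The hypothesis of the next statement holds, in particular, for all right-angled Coxeter groups.

\begin{cor}\label{cor:class}
Let $W$ be a Coxeter group of finite rank, each of whose irreducible components is finite, is affine, or has a label $\infty$.
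\begin{itemize}
\item[\rm(a)] If all components are finite or affine, then $P_H(q)$ is rational for every quasiparabolic subgroup $H$.
\item[\rm(b)] Otherwise, continuum many distinct series $P_H(q)$, with $H$ quasiparabolic, fail to be $D$-finite. Some of them have a non-computable sequence of coefficients.
\end{itemize}
\end{cor}

\begin{proof}
In case (a), the group $W$ is virtually abelian. Evetts \cite{Ev} proved that, in a finitely generated virtually abelian group, the set of cosets of any subgroup has rational growth series with respect to any finite generating set.

In case (b), some component has rank at least three and a label $\infty$, so Proposition~\ref{prop:qp} and Theorem~\ref{thm:main} apply. There are continuum many unbounded period functions, but only countably many computable sequences.
\end{proof}

\section{Bar operators}\label{sec:bar}

We finally show that rationality cannot be restored by requiring a Kazhdan--Lusztig theory. Choose positive integers $p_a$ $(a\in S)$, with $p_a=p_b$ whenever $a$ and $b$ are conjugate. Let $A=\ZZ[v,v^{-1}]$, and let $\cH$ be the Iwahori--Hecke algebra over $A$, with standard basis $(T_w)_{w\in W}$ and quadratic relations
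\[ T_a^2=1+(v^{p_a}-v^{-p_a})T_a. \]
It has a ring involution given by $\overline v=v^{-1}$ and $\overline{T_a}=T_a^{-1}$. The difference $\overline{T_w}-T_w$ is a combination of the $T_{w'}$ with $w'<w$ in the Bruhat order; see \cite[Chap.~4]{Lu}.

Let $M$ be the free $A$-module with basis $(e_x)_{x\in X}$, where $X=W/H_\kappa$. Following \cite[\S 7]{RV}, we set
\[ T_ae_x=\begin{cases}
e_{ax}&\text{if }a\notin\Des(x),\\
e_{ax}+(v^{p_a}-v^{-p_a})e_x&\text{if }a\in\Des(x).
\end{cases} \]
This makes $M$ an $\cH$-module. Indeed, the quadratic relations are immediate. If $m_{ab}<\infty$, then Lemmas~\ref{lem:orbit} and~\ref{lem:pi}(a) identify the span of each $W_{a,b}$-orbit with the regular module of the Hecke algebra of $W_{a,b}$, so the braid relations hold too. Note that
\begin{equation}\label{eq:cyc}
e_x=T_we_{x_0}\qquad\text{if }x=wx_0\text{ and }\ell(w)=\hgt(x).
\end{equation}

\begin{thm}\label{thm:bar}
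For every period function $\kappa$, there is a unique additive involution $m\mapsto\overline m$ of $M$ such that $\overline{e_{x_0}}=e_{x_0}$ and $\overline{hm}=\overline h\,\overline m$ for all $h\in\cH$ and $m\in M$.
\end{thm}

\begin{proof}
By \eqref{eq:cyc}, it suffices to show that the annihilator $\cK\subseteq\cH$ of $e_{x_0}$ is stable under the involution of $\cH$. For even $k\ge2$, put
\[ \Delta_k=(T_sT_t)^{k/2}-(T_tT_s)^{k/2}. \]
Let $\cH(k)$ be the Hecke algebra of the dihedral group of order $2k$, with weights $p_s,p_t$. It is the quotient of the Hecke algebra of $W_{s,t}$ by the relation $\Delta_k=0$, and the quotient map commutes with the involutions. The element $\overline{\Delta_k}-\Delta_k$ maps to zero in $\cH(k)$. It is also a combination of the $T_w$ with $w\in W_{s,t}$ and $\ell(w)<k$, whose images in $\cH(k)$ are independent. Hence $\overline{\Delta_k}=\Delta_k$. It follows that the left ideal
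\[ \cJ=\sum_{n\ge0}\ \sum_{w\in W_I,\ \ell(w)\le n}\cH\,\Delta_{\kappa(n)}T_w \]
is stable under the involution.

We claim that $\cJ\subseteq\cK$. If $w\in W_I$ and $\ell(w)\le n$, then $T_we_{x_0}$ is a combination of vectors $e_y$ with $y\in Y$ and $\hgt(y)\le n$. By Theorem~\ref{thm:period}, the orbit $W_{s,t}y$ has an even period $k$ dividing $\kappa(n)$. By Lemma~\ref{lem:orbit}, its span is the regular $\cH(k)$-module, on which $\Delta_{\kappa(n)}$ acts as zero. This proves the claim.

Now specialise $v$ to $1$. For $w\in W_I$ and $k=\kappa(\ell(w))$, the element $\Delta_kT_w$ becomes
\[ \rho^{-k/2}w\,(w^{-1}\rho^kw-1)\in\ZZ W. \]
By the definition of $H_\kappa$, these elements generate the annihilator of $x_0$ in $\ZZ W$ as a left ideal. So any $h\in\cK$ can be written as $j+(v-1)h'$, with $j\in\cJ$ and $h'\in\cH$. As $\cJ\subseteq\cK$ and $M$ is free over $A$, we have $h'\in\cK$. Iterating, we find that $h$, and hence also $\overline h$, lies in $\cJ+(v-1)^i\cH$ for every $i$. Therefore
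\[ \overline h\,e_{x_0}\in\bigcap_{i\ge0}(v-1)^iM=0.\qedhere \]
\end{proof}

\begin{cor}
For each $x\in X$, there is a unique $C_x\in M$ such that
\[ \overline{C_x}=C_x\qquad\text{and}\qquad C_x\in e_x+\sum_{\hgt(y)<\hgt(x)}v^{-1}\ZZ[v^{-1}]\,e_y. \]
These elements form a basis of $M$.
\end{cor}

\begin{proof}
By \eqref{eq:cyc}, the difference $\overline{e_x}-e_x$ involves only points of height less than $\hgt(x)$, of which there are finitely many. So the standard construction of \cite[Thm.~5.2]{Lu} applies, as it does in \cite[\S 3]{Ma} for equal parameters.
\end{proof}

Our construction needs a label $\infty$. Moreover, no $H_\kappa$ is finitely generated, since the image of the homomorphism $\omega$ in the proof of Theorem~\ref{thm:period} is free abelian of infinite rank. This leaves two questions open.

\begin{prob}
Is $P_H(q)$ rational for every finitely generated quasiparabolic subgroup $H$?
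\end{prob}

\begin{prob}
For which Coxeter groups with all labels finite is $P_H(q)$ rational for every quasiparabolic subgroup $H$?
\end{prob}

\end{document}
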